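\documentclass[12pt]{article}
\usepackage[a4paper, hmargin=2.2cm, vmargin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}

\newcommand\eps{\varepsilon}
\newcommand\CC{\mathbb C}
\newcommand\dist{\operatorname{dist}}
\newcommand\area{\operatorname{area}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\begin{document}
\title{Measurably entire functions of slow growth\\ as Weierstrass products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gl\"ucksam proved that every free probability preserving action of $\CC$
carries a measurably entire function growing no faster than
$\exp(\exp[\log^p|z|])$ for all $p>3$. We give a short and elementary proof by
writing such a function as one explicit product of rational functions. The
proof needs no $\bar\partial$-estimates, Rokhlin towers or successive
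approximations. It also gives the bound for all $p>2$. By a theorem of
Buhovsky, Gl\"ucksam, Logunov and Sodin, the exponent $2$ cannot be lowered.
\end{abstract}

\section{Introduction}

Let $(X,\mathcal B,\mu)$ be a standard probability space, and let
$T=(T_z)_{z\in\CC}$ be an action of the additive group $\CC$ on $X$ by
probability preserving maps, or a \underline{$\CC$-action} for short. The action
is \underline{free} if the orbit map $z\mapsto T_zx$ is injective for almost
every $x$.

\begin{defn}
A non-constant measurable function $F:X\to\CC$ is
\underline{measurably entire} if $F_x(z):=F(T_zx)$ is an entire function of $z$
for almost every $x$.
\end{defn}

The existence of such functions was a problem of Mackey, settled by Weiss.

\begin{thm}[Weiss \cite{Weiss}]
Every free $\CC$-action admits a measurably entire function.
\end{thm}

Weiss also asked how slowly the functions $F_x$ can grow. Write
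$M_f(R)=\max_{|z|\le R}|f(z)|$. The first of the next two theorems deals with
the case where one may choose the action. The second deals with a prescribed
action.

\begin{thm}[Buhovsky, Gl\"ucksam, Logunov and Sodin {\cite[Theorem 1]{BGLS}}]
\label{thm:BGLS}\mbox{}
\begin{enumerate}[label=(\alph*)]
\item Some $\CC$-action admits a measurably entire $F$ such that, almost surely,
$F_x$ is non-constant and $\log\log M_{F_x}(R)=o(\log^{2+\eps}R)$ for all
$\eps>0$.
\item If $F$ is measurably entire, then almost surely either $F_x$ is constant
or $\log\log M_{F_x}(R)/\log^{2-\eps}R\to\infty$ for all $\eps>0$.
\end{enumerate}
\end{thm}

\begin{thm}[Gl\"ucksam {\cite[Theorem 1.5]{G}}]\label{thm:G}
Every free $\CC$-action admits a measurably entire $F$ such that, almost surely,
$\log\log M_{F_x}(R)=o(\log^{3+\eps}R)$ for all $\eps>0$.
\end{thm}

The purpose of this paper is a simple proof of Theorem \ref{thm:G}. The argument
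gives a stronger statement at no extra cost.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ with the following property. Every free
$\CC$-action on a standard probability space admits a measurably entire function
$F$ such that, for almost every $x$, the function $F_x$ is non-constant and
\begin{equation}\label{eq:main}
\log\log M_{F_x}(R)\le C\,(\log R)^2(\log\log R)^2
\qquad\text{for all large }R.
\end{equation}
In particular, for almost every $x$ and all $\eps>0$,
\[
\lim_{R\to\infty}\frac{\log\log\max_{|z|\le R}|F(T_zx)|}{\log^{2+\eps}R}=0 .
\]
\end{thm}

Gl\"ucksam \cite[Question 1.6]{G} asked whether some action forces an exponent
$p\in(2,3)$ on all of its measurably entire functions. By Theorem
\ref{thm:main}, no free action does.

Here is the idea. On each orbit we mark a separated set of points and thin it out
at the scales $2^n$. A point $a$ discarded at step $n$ is joined to a nearby
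survivor $a'$. To the segment $[a,a']$ we attach a rational function which
vanishes at $a$, has its only pole at $a'$, and is close to $1$ outside a thin
tube around the segment. We then multiply all these functions. The zero at each
marked point cancels the poles that arrive there, so the product is entire. If
the tubes at step $n$ have relative width $1/\ell_n$ and
$\sum1/\ell_n<\infty$, then almost surely each disk meets only finitely many
tubes, and the product converges. Step $n$ multiplies the degrees by
$e^{O(\ell_n)}$, so $\log\log M_{F_x}(2^n)$ is roughly $\ell_1+\dots+\ell_n$. We
take $\ell_n\approx n\log^2n$.

The only earlier proof of Theorem \ref{thm:G} that we know is the one in
\cite{G}. It builds subharmonic weights, glues holomorphic functions by
H\"ormander's theorem, and repeats the gluing along nested Rokhlin towers, with
fine partitions to keep the choices measurable. Here an estimate for the iterates
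of one cubic polynomial replaces the weights and the gluing. A greedy thinning
replaces the towers, and measurability can be read off the formula.

Several ingredients are borrowed. Geometric scales with corridors of summable
relative width, each costing the exponential of its aspect ratio, are used in
\cite{BGLS} for a fixed ternary system of squares. Lemma \ref{lem:peak} is an
explicit form of Runge's pole pushing \cite{Runge}, proved in the usual
coordinate $1/u$ at a parabolic fixed point \cite[\S10]{Milnor}. Factors
depending on $(a-a')/(z-a')$ appear in the classical Weierstrass theorem for
plane domains \cite[Theorem 15.11]{Rudin}. The marking and thinning are standard
\cite{K92,KST}, and equivariant one-ended trees are familiar from the theory of
point processes \cite{HP}. A related result is the equivariant Weierstrass
theorem of Slutsky, Sodin and Wennman \cite{SSW1,SSW2}, proved with Borel toasts
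and Runge's theorem. It prescribes the zeros exactly but states no growth bound,
whereas our product has many additional zeros.

\subsection{Notation and conventions}

The letter $C$ denotes absolute constants, which may change from line to line,
and $[a,b]$ is the segment joining $a,b\in\CC$. The \underline{first} point of a
non-empty compact subset of $\CC$ is its least point in the lexicographic order.
This notion commutes with translations.

A set $\Lambda\subset\CC$ is \underline{$r$-separated} if its distinct points
are at least $r$ apart. Comparing areas, we get for such a set
\begin{equation}\label{eq:count}
\#\{a\in\Lambda:|a-z|\le\rho\}\le(2\rho/r+1)^2\qquad(z\in\CC,\ \rho>0).
\end{equation}
When $r=2$, summing over dyadic annuli gives
\begin{equation}\label{eq:sum}
\sum_{a\in\Lambda,\ |a-z|\ge1}|a-z|^{-3}\le C\qquad(z\in\CC).
\end{equation}

Freeness and the functions $F_x$ refer to individual orbits, so as usual $T$ is
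understood as a jointly measurable action on points (see \cite{Mackey}). After
discarding an invariant null set, we may assume that $X$ is a Borel subset of
$[0,1]$, that $(z,x)\mapsto T_zx$ is Borel \cite{Ramsay}, and that every orbit
map is injective.

For measurability we use the Luzin--Novikov theorem \cite[Theorem 18.10]{K95}: a
Borel subset of $X\times\CC$ whose sections $\Lambda(x)$ are countable is a
countable disjoint union of graphs of Borel functions on Borel subsets of $X$. In
other words, the points of $\Lambda(x)$ can be listed as Borel functions of $x$.

\section{Preliminary lemmas}

\subsection{A complex analysis lemma}

We need a rational function that equals $1$ at one end of a segment, has its pole
at the other end, and is small away from the segment. For an integer $L\ge10$,
let $p$ be the $(L-9)$-th iterate of the polynomial $u\mapsto u+u^2+u^3$. For
distinct $a,b\in\CC$ put
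\[
q(z)=q_{a,b,L}(z):=\frac1{p(1/L)}\;p\Bigl(\frac{a-b}{L(z-b)}\Bigr).
\]

\begin{lem}\label{lem:peak}
The rational function $q$ has the following properties.
\begin{enumerate}[label=$(Q_{\arabic*})$,leftmargin=1.2cm]
\item $q(a)=1$, $q(\infty)=0$, and the only pole of $q$ is $b$, of order at most
$3^L$.
\item $1+|q(z)|\le\bigl(1+|a-b|/|z-b|\bigr)^{3^L}$ for $z\ne b$.
\item Let $\delta=20|a-b|/L$. If $\dist(z,[a,b])\ge\delta$, then
$|q(z)|\le\delta/|z-a|$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $k=L-9$. Property $(Q_1)$ holds because $p(0)=0$ and $\deg p=3^k$. In the
coordinate $\zeta=1/u$ the cubic is almost a translation:
\[
\zeta\longmapsto\frac{\zeta^3}{\zeta^2+\zeta+1}=\zeta-1+\frac1{\zeta^2+\zeta+1}.
\]
We deduce that
\begin{equation}\label{eq:shift}
\Bigl|\frac1{p(1/\zeta)}-(\zeta-k)\Bigr|\le1
\qquad\text{whenever }\dist(\zeta,[0,k])\ge9.
\end{equation}
Let $\zeta_0=\zeta,\zeta_1,\dots$ be the orbit of $\zeta$. We show by induction
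that $|\zeta_j-(\zeta-j)|\le1$ for $0\le j\le k$. Assume this for all $i<j$. The
roots of $t^2+t+1$ have modulus $1$, so
$|\zeta_i^2+\zeta_i+1|\ge(|\zeta_i|-1)^2\ge(|\zeta-i|-2)^2$. Hence
\[
|\zeta_j-(\zeta-j)|\le\sum_{i=0}^{k}\frac1{(|\zeta-i|-2)^2}
\le\sum_{s=0}^\infty\frac1{(\max\{9,s/2\}-2)^2}\le\frac{19}{49}+\frac4{14}<1 .
\]
For the second inequality, arrange the distances $|\zeta-i|$ in increasing order
and note that among any $s+1$ integers, one is at distance at least $s/2$ from
$\zeta$. This proves \eqref{eq:shift}.

Taking $\zeta=L$ in \eqref{eq:shift} gives $p(1/L)\ge1/10$. Since
$1+|u+u^2+u^3|\le(1+|u|)^3$, we obtain
\[
1+\frac{|p(u)|}{p(1/L)}\le(1+|p(u)|)^{10}\le(1+|u|)^{10\cdot3^k}
\le(1+|u|)^{3^L},
\]
which implies $(Q_2)$.

For $(Q_3)$, take $\zeta=L(z-b)/(a-b)$. Then $\dist(\zeta,[0,L])\ge20$, and
\eqref{eq:shift} gives $1/|p(1/\zeta)|\ge|\zeta-L|-10\ge|\zeta-L|/2$. Therefore
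$|q(z)|\le20/|\zeta-L|=\delta/|z-a|$.
\end{proof}

\subsection{Measure theoretic lemmas}

The first lemma is standard.

\begin{lem}\label{lem:nets}
There are Borel sets $B_1\supset B_2\supset\cdots$ in $X$ such that, for all $x$
and $n$, the set
\[
\Lambda_n(x):=\{z\in\CC:T_zx\in B_n\}
\]
is non-empty and $2^n$-separated, and each of its points is at distance less than
$2^{n+1}$ from $\Lambda_{n+1}(x)$.
\end{lem}

\begin{proof}
A Borel set $B_1$ for which every $\Lambda_1(x)$ is non-empty and $2$-separated
exists by the cross-section theorem \cite[Corollary 1.2]{K92}. The appendix
contains a direct proof.

Given $B_n$, call $x,y\in B_n$ neighbours if $y=T_zx$ with $0<|z|<2^{n+1}$. Each
point has finitely many neighbours and is not its own neighbour. List the
rational open intervals as $I_1,I_2,\dots$. Recursively, let $A_j$ consist of the
points of $B_n\cap I_j$ that have no neighbour in
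$I_j\cup A_1\cup\dots\cup A_{j-1}$. The set $B_{n+1}=\bigcup_jA_j$ is Borel by
the Luzin--Novikov theorem, and it contains no pair of neighbours. Every
$x\in B_n$ lies in some $I_j$ that contains none of its neighbours. So either
$x\in A_j$, or $x$ has a neighbour in an earlier $A_i$.
\end{proof}

For $a\in\Lambda_n(x)$, let $\pi_n(a)$ be the first of the points of
$\Lambda_{n+1}(x)$ nearest to $a$. Put
\[
\Gamma_n(x)=\bigcup_{a\in\Lambda_n(x)}[a,\pi_n(a)],\qquad
\ell_n=\lceil n\log^2(n+1)\rceil,\qquad w_n=\frac{2^n}{\ell_n}.
\]
Replacing $x$ by $T_zx$ translates all these points and segments by $-z$. The
next lemma is the only estimate that involves $\mu$.

\begin{lem}\label{lem:escape}
There is an invariant Borel set $X_0$ of full measure such that every $x\in X_0$
satisfies $\dist(0,\Gamma_n(x))>2w_n$ for all large $n$.
\end{lem}

\begin{proof}
The function $x\mapsto\dist(0,\Gamma_n(x))$ is Borel by the Luzin--Novikov
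theorem. Let $Y_n$ be the set where it is less than $3w_n$. By the invariance of
$\mu$ and Fubini's theorem,
\[
\pi4^n\mu(Y_n)
=\int_X\area\bigl\{z:|z|\le2^n,\ \dist(z,\Gamma_n(x))<3w_n\bigr\}\,d\mu(x).
\]
Only the segments $[a,\pi_n(a)]$ with $|a|\le6\cdot2^n$ contribute, and by
\eqref{eq:count} there are at most $169$ of them. Each contributes an area of at
most $6w_n(2^{n+1}+6w_n)\le48\cdot4^n/\ell_n$. Thus $\mu(Y_n)\le C/\ell_n$, which
is summable. By the Borel--Cantelli lemma, the set
\[
X_0=\Bigl\{x:\liminf_{n\to\infty}\frac{\dist(0,\Gamma_n(x))}{w_n}\ge3\Bigr\}
\]
has full measure. It is invariant because $w_n\to\infty$.
\end{proof}

\section{Construction of the factors}

Fix $x\in X_0$ and write $\Lambda=\Lambda_1(x)$. Since
$\Lambda_n(x)\subset\Gamma_n(x)$, Lemma \ref{lem:escape} shows that for each
$a\in\Lambda$ there is a largest $n$ with $a\in\Lambda_n(x)$. We call $n$ the
\underline{level} of $a$, the point $a'=\pi_n(a)$ its \underline{parent}, and the
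set $\{z:\dist(z,[a,a'])<w_n\}$ its \underline{tube}. The parent has a higher
level than $a$, and $0<|a-a'|<2^{n+1}$.

Define positive integers, independent of $x$, by
\begin{equation}\label{eq:mult}
L_n=80\ell_n,\qquad m_n=1+25\sum_{j<n}d_j,\qquad d_n=3^{L_n+n}m_n .
\end{equation}
Since $m_{n+1}\le26d_n=26\cdot3^{L_n+n}m_n$, we have
\begin{equation}\label{eq:size}
\log m_n\le\log d_n\le C\sum_{j\le n}(L_j+j)\le Cn^2\log^2(n+1).
\end{equation}
To a point $a\in\Lambda$ of level $n$ we attach the rational function
\[
E_a(z)=\Bigl(1-q_{a,a',L_n}(z)^{3^n}\Bigr)^{m_n}.
\]

\begin{lem}\label{lem:factors}
There is $R_0=R_0(x)\ge3$ such that the following hold for every $n$ and every
$a\in\Lambda$ of level $n$.
\begin{enumerate}[label=$(E_{\arabic*})$,leftmargin=1.2cm]
\item $E_a\not\equiv0$. It has a zero of order at least $m_n$ at $a$, and its
only pole is $a'$, of order at most $d_n$.
\item If $|z-a'|\ge1$, then $\log|E_a(z)|\le2nd_n$.
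\item If $z$ is outside the tube of $a$, then $|E_a(z)-1|\le C|z-a|^{-3}$.
\item If $R\ge R_0$ and the tube of $a$ meets the disk $\{|z|\le R\}$, then
$n\le2\log R$ and $|a|\le R^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $q=q_{a,a',L_n}$. Property $(E_1)$ follows from $(Q_1)$. Property $(E_2)$
follows from $(Q_2)$, since
\[
|E_a(z)|\le(1+|q(z)|)^{3^nm_n}\le(1+2^{n+1})^{d_n}\le e^{2nd_n}.
\]

For $(E_3)$, note that $20|a-a'|/L_n\le w_n/2$. So outside the tube $(Q_3)$ gives
$|q(z)|\le w_n/(2|z-a|)$. There we also have $|z-a|\ge w_n$, and hence
\[
t:=m_n|q(z)|^{3^n}\le m_n2^{-3^n}\Bigl(\frac{w_n}{|z-a|}\Bigr)^3 .
\]
By \eqref{eq:size}, the sequence $8^nm_n2^{-3^n}$ is bounded. As $w_n^3\le8^n$,
we get both $t\le C$ and $t\le C|z-a|^{-3}$. Therefore
$|E_a(z)-1|\le e^t-1\le te^t\le C|z-a|^{-3}$.

For $(E_4)$, choose $n_0$ so that $\dist(0,\Gamma_j(x))>2w_j$ and
$w_j\ge e^{j/2}$ for all $j\ge n_0$. If the tube of $a$ meets the disk, then
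$\dist(0,\Gamma_n(x))<R+w_n$. So either $n<n_0$ or $e^{n/2}\le w_n<R$. Once $R$
is large in terms of $n_0$, both cases give $n\le2\log R$, and then
$|a|\le R+w_n+2^{n+1}\le R+3R^{2\log2}\le R^2$.
\end{proof}

\section{The proof of Theorem \ref{thm:main}}

For $x\in X_0$ define
\[
f_x(z)=\prod_{a\in\Lambda_1(x)}E_a(z),\qquad F(x)=f_x(0),
\]
and put $F=0$ outside $X_0$.

\subsection{The product converges to an entire function}

Let $R\ge R_0$. If $|a|>R^2$, then $(E_4)$ and $(E_3)$ give
$|E_a(z)-1|\le C|a|^{-3}$ on the disk $\{|z|\le R\}$. These bounds are summable
by \eqref{eq:sum}. So, apart from finitely many factors, the product converges
absolutely and uniformly on this disk. It follows that $f_x$ is meromorphic in
$\CC$, that $f_x\not\equiv0$, and that the order of $f_x$ at any point is the sum
of the orders of the factors.

All poles of the factors lie in $\Lambda$. Let $b\in\Lambda$ have level $n$. If
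$E_a$ has a pole at $b$, then $a'=b$, so $a$ has some level $j<n$ and
$|a-b|<2^{j+1}$. By \eqref{eq:count}, there are at most $25$ such points $a$ for
each $j$. By $(E_1)$ and \eqref{eq:mult}, the order of $f_x$ at $b$ is at least
\[
m_n-25\sum_{j<n}d_j=1 .
\]
Thus $f_x$ is entire and vanishes on $\Lambda$.

Replacing $x$ by $T_wx$ translates the points and their parents by $-w$ and
preserves levels. Since $q_{a-w,b-w,L}(z)=q_{a,b,L}(z+w)$, we get
$f_{T_wx}(z)=f_x(z+w)$. Taking $z=0$ shows that $F_x=f_x$ for every $x\in X_0$.

Finally, $F$ is Borel. It vanishes on $B_1$, and on $X_0\setminus B_1$ it is the
convergent product of the numbers $E_a(0)$. When the points $a$ are listed by the
Luzin--Novikov theorem, their levels and parents are Borel functions of $x$, and
hence so are these numbers.

\subsection{The function $F$ is not constant}

For $x\in X_0$, the function $F_x=f_x$ vanishes on the non-empty set $\Lambda$
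but not identically, so it is non-constant. If $F$ were almost everywhere equal
to a constant, then by Fubini's theorem almost every $F_x$ would be constant.
Hence $F$ is measurably entire.

\subsection{Upper bound for the growth}

Let $x\in X_0$, $R\ge R_0$ and $N=\lfloor2\log R\rfloor$. Suppose first that
$|z|\le R$ and $\dist(z,\Lambda)\ge1$. By $(E_4)$ and \eqref{eq:count}, the point
$z$ lies in at most $(R^2+1)^2$ tubes, all of level at most $N$. We apply $(E_2)$
to the corresponding factors, and $(E_3)$ with \eqref{eq:sum} to the rest. This
gives
\begin{equation}\label{eq:bound}
\log|f_x(z)|\le(R^2+1)^2\cdot2Nd_N+C .
\end{equation}
Now suppose that $|z|\le R-2$ and $|z-b|<1$ for some $b\in\Lambda$. Since
$\Lambda$ is $2$-separated, \eqref{eq:bound} holds on the unit circle around $b$.
By the maximum principle it holds at $z$. So \eqref{eq:bound} holds on the whole
disk $\{|z|\le R-2\}$, and \eqref{eq:size} gives, for large $R$,
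\[
\log\log M_{F_x}(R-2)\le C\log R+\log d_N\le C(\log R)^2(\log\log R)^2 .
\]
This proves \eqref{eq:main}. The left side of \eqref{eq:main} is eventually
positive by Liouville's theorem, so the limit in Theorem \ref{thm:main} is $0$.
\qed

\section{Appendix}

To keep the paper self-contained, we prove the case of the cross-section theorem
\cite{K92} used in Lemma \ref{lem:nets}.

\begin{lem}
There is a Borel set $B_1\subset X$ such that $\{z:T_zx\in B_1\}$ is non-empty
and $2$-separated for every $x\in X$.
\end{lem}

\begin{proof}
Recall that $X\subset[0,1]$, and let $\sigma(x,y)$ be the area integral of
$|T_zx-T_zy|$ over $|z|<1$. This is a Borel function of $(x,y)$. It is a metric,
because $T_zx=T_zy$ for a single $z$ forces $x=y$. The space $(X,\sigma)$ embeds
isometrically in $L^1$ of the unit disk, so it has a dense sequence $(y_j)$.
Orbit maps are $\sigma$-continuous, by continuity of translation in $L^1$.

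Put $h_{j,x}(z)=\sigma(T_zx,y_j)$. Let $S_j$ be the set of $x$ for which $0$ is
the first minimum point of $h_{j,x}$ on the disk $\{|z|\le2\}$. This set is
Borel: the minimum of $h_{j,x}$ over a fixed compact set is Borel in $x$, and the
points of the disk that precede $0$ form a countable union of compact sets. Each
set $\{z:T_zx\in S_j\}$ is $2$-separated. Indeed, two of its points at distance
less than $2$ would give the same value of $h_{j,x}$, and each would precede the
other.

Every orbit meets some $S_j$. Given $x$, the number
$\eta=\min_{1\le|z|\le3}\sigma(T_zx,x)$ is positive by freeness. Choose $j$ with
$\sigma(x,y_j)<\eta/2$. Then $h_{j,x}(z)>h_{j,x}(0)$ for $1\le|z|\le3$. So the
first minimum point $w$ of $h_{j,x}$ on $\{|z|\le3\}$ satisfies $|w|<1$, and
therefore $T_wx\in S_j$.

On each orbit, let $B_1$ coincide with the set $S_j$ of least index that meets
this orbit. The set $B_1$ is Borel by the Luzin--Novikov theorem.
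\end{proof}

\end{document}
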